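\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\mco}{mco}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
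\DeclareMathOperator{\dom}{dom}

\title[Robust matrix inequalities and semidefinite lifts]{Robust matrix inequalities have semidefinite lifts exactly over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines when a linear matrix inequality (LMI) in matrix unknowns, required to hold for every value of an uncertain parameter, can be replaced by a single LMI with additional unknowns. It is shown that this is possible if and only if the uncertainty can be reduced to a semialgebraic curve. In that case one numerical radius inequality serves for all matrix sizes. In every other case there is no LMI even for unknowns of one fixed size. Applications to partially convex rational functions and to matrix convex functions are given.
\end{abstract}

\maketitle

\section{Introduction}

The matrix inequalities of linear systems engineering are typically convex in only some of their variables. A signal flow diagram produces an inequality $r(a,x)\prec y$, where $r$ is a noncommutative (nc) rational function, $a$ describes the plant and $x$ is to be designed \cite{dOHMP}. The formula is the same whatever the size of the matrices. Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP} identified the region where $r$ is convex in $x$. For each fixed value $A$ of $a$, their root butterfly realization turns the inequality into a linear matrix inequality (LMI) in $x$. This result belongs to a line of work \cite{HMV06,HM12} whose theme is that dimension-free convexity comes from LMIs.

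In practice $A$ is seldom a single point. It contains a frequency, or it is only known to lie in some set, and one design must serve for all its values. The admissible designs still form a convex set, but this set is cut out by infinitely many LMIs. Sometimes additional unknowns bring the number back to one. For instance, by a theorem of Ando \cite{And73}, hermitian matrices $X_0,X_1,X_2$ satisfy
\[
 X_0+\cos\theta\, X_1+\sin\theta\, X_2\succeq0\quad\text{for all }\theta
\]
if and only if there is a hermitian $Z$ such that
\begin{equation}\label{e:ando}
 \begin{pmatrix} X_0-Z&\frac12(X_1-iX_2)\\ \frac12(X_1+iX_2)&Z\end{pmatrix}\succeq0 .
\end{equation}
This is a form of the Kalman--Yakubovich--Popov (KYP) lemma \cite{Ran96}, the main source of LMIs in control. Which uncertainty sets admit such a lemma is a basic question of robust control and robust optimization \cite{BEN09}. In free convexity it appears as the problem of recognizing projections of free spectrahedra \cite{HKM17,BN21,BDN23}.

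The KYP lemma has been extended to circular arcs and to some rationally parametrized frequency sets \cite{IH05,PIH14}. For several parameters there are hierarchies of sufficient conditions \cite{Bli04,SH06}. There are also NP-hardness results \cite{Nem93}, but these do not concern any fixed uncertainty set. For scalar unknowns, Scheiderer proved that the convex hull of a semialgebraic curve has a semidefinite representation \cite{Sch18a}, and that convex semialgebraic sets in general do not \cite{Sch18b}. Using the method of the latter paper, Fawzi \cite{Faw21} ruled out such a representation for separable quantum states. His result includes the case where the circle in Ando's theorem is replaced by the two-dimensional sphere.

The main result of this paper, Theorem~\ref{t:main}, answers the question for every compact family of LMIs of a given size. An exact LMI exists precisely when one algebraic parameter suffices, and it can then be taken to have the form \eqref{e:ando}.

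\subsection{Main results}
Let $\bS_n^g$ denote the $g$-tuples of $n\times n$ hermitian matrices. A \df{pencil} is an expression $L(y)=L_0+\sum L_jy_j$ with square matrix coefficients. It is \df{hermitian} if the $L_j$ are, and \df{homogeneous} if $L_0=0$. It is evaluated at a tuple of $n\times n$ hermitian matrices by $L(Y)=L_0\otimes I_n+\sum L_j\otimes Y_j$.

A sequence of sets $\cK(n)\subseteq\bS_n^g$ is a \df{free spectrahedrop} if there is one hermitian pencil $L(x,z)$ such that, for every $n$,
\[
 \cK(n)=\{X\in\bS_n^g: L(X,Z)\succeq0\text{ for some }Z\in\bS_n^p\}.
\]
A subset of a real vector space is a \df{spectrahedral shadow} if it is an affine image of the solution set of an LMI in scalar variables. Each level $\cK(n)$ of a free spectrahedrop is a spectrahedral shadow. The LMI of a spectrahedral shadow may have any size and need not respect any matrix structure.

For $B\in\bS_d^g$ let
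\[
 \Lambda_B(x)=I_d\,x_0+B_1x_1+\dots+B_gx_g .
\]
The \df{robust cone} of a set $\Omega\subseteq\bS_d^g$ is the sequence of convex cones
\[
 \cK_\Omega(n)=\{X\in\bS_n^{g+1}:\Lambda_B(X)\succeq0\text{ for all }B\in\Omega\}.
\]
A compact family of homogeneous hermitian pencils that are all positive definite at a common scalar point can be put in this form by congruences and a linear change of variables. For monic pencils see Remark~\ref{r:monic}. The \df{matrix convex hull} $\mco\Omega$ consists of all finite sums $\sum V_i^*B^iV_i$, where $B^i\in\Omega$, $V_i\in M_{d,n}(\C)$ and $\sum V_i^*V_i=I_n$.

\subsubsection{The characterization}
In the following theorem $\Omega$ is not assumed to be semialgebraic, and $\T$ is the unit circle.

\begin{theorem}\label{t:main}
For a nonempty compact set $\Omega\subseteq\bS_d^g$ the following are equivalent.
\begin{enumerate}[\rm (1)]
\item\label{i:drop} $\cK_\Omega$ is a free spectrahedrop;
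\item\label{i:hull} $\mco\Omega$ is a free spectrahedrop;
\item\label{i:level} the single cone $\cK_\Omega(5d)$ is a spectrahedral shadow;
\item\label{i:curve} $\cK_\Omega=\cK_\Gamma$ for a compact semialgebraic set $\Gamma\subseteq\bS_d^g$ of dimension at most one;
\item\label{i:circle} there are homogeneous pencils $P$ and $Q$ of the same size, with $P$ hermitian, such that
\[
 \cK_\Omega=\{X: P(X)+\zeta Q(X)+\overline\zeta Q(X)^*\succeq0\text{ for all }\zeta\in\T\}.
\]
\end{enumerate}
\end{theorem}

The implication from \ref{i:curve} to \ref{i:circle}, proved as Theorem~\ref{t:curve}, is a KYP lemma for arbitrary algebraic curves. Its case of scalar coefficients and scalar unknowns is the compact case of Scheiderer's theorem \cite{Sch18a}, for which it gives a different and short proof. The implication from \ref{i:level} to \ref{i:curve} says that there are no other exact LMIs. Read from \ref{i:drop} to \ref{i:circle}, the theorem is a statement about eliminating the matrix unknowns $Z$ from an LMI: if solvability can be tested by a compact family of inequalities of bounded size, then it can be tested with one frequency.

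\subsubsection{Scalar uncertainty}
For $d=1$ the set $\Omega$ is an uncertainty set in the sense of robust optimization, and $\mco\Omega$ is the minimal matrix convex set over the convex hull of $\Omega$.

\begin{corollary}\label{c:scalar}
For a nonempty compact convex set $\Omega\subseteq\R^g$, the condition
\[
 X_0+t_1X_1+\dots+t_gX_g\succeq0\quad\text{for all }t\in\Omega
\]
defines a free spectrahedrop if and only if the extreme points of $\Omega$ form a semialgebraic set of dimension at most one. Otherwise its $5\times5$ solutions do not form a spectrahedral shadow.
\end{corollary}

\subsubsection{Robust partial convexity}
Let $r$ be a symmetric nc rational function in $a=(a_1,\dots,a_h)$ and $x=(x_1,\dots,x_g)$ that is regular at the origin, with symmetric minimal realization
\begin{equation}\label{e:smr}
 r(a,x)=c^*\Big(J-\sum T_ix_i-\sum S_ja_j\Big)^{-1}c .
\end{equation}
Let $V_T$ be the inclusion of the span of the ranges of the $T_i$. The \df{domain of partial convexity} $\dom^+r$ of \cite{JKMMP} is the set of $(A,X)$ at which the pencil in \eqref{e:smr} is invertible and the compression of its inverse by $V_T$ is positive semidefinite. Given $\cA\subseteq\bS_k^h$, call $(X,Y)\in\bS_{kn}^g\times\bS_{kn}$ \df{robustly feasible} if
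\[
 (A\otimes I_n,X)\in\dom^+r\quad\text{and}\quad r(A\otimes I_n,X)\prec Y
 \qquad\text{for all }A\in\cA .
\]
We regard $(X,Y)$ as a tuple of $(g+1)k^2$ hermitian $n\times n$ matrices.

\begin{theorem}\label{t:partial}
Let $\cA\subseteq\bS_k^h$ be a nonempty compact semialgebraic set.
\begin{enumerate}[\rm (1)]
\item If $\dim\cA\le1$ and $(A,0)\in\dom^+r$ for all $A\in\cA$, then there is a hermitian pencil $L$, independent of $n$, such that $(X,Y)$ is robustly feasible if and only if $L(X,Y,Z)\succ0$ for some $Z$.
\item If $k=1$ and $\dim\cA\ge2$, then there is a polynomial $r$, affine in $x$, whose robustly feasible set for $n=5$ is not a spectrahedral shadow.
\end{enumerate}
\end{theorem}

The square roots in the root butterfly realization make the coefficients algebraic functions of $A$, even when $\cA$ is a line segment. Theorem~\ref{t:main} applies to them as they stand.

\subsubsection{A finite Kraus formula}
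The Kraus formula \cite{Kra36} writes a matrix convex function of one variable as an integral of rational ones. Finite semidefinite descriptions are known for rational functions and for rational powers \cite{Sag13,HNS15,FS17}. The general case is as follows.

\begin{corollary}\label{c:kraus}
Let $f:[\alpha,\beta]\to\R$ be continuous and matrix convex. The epigraph
\[
 \{(X,Y):\alpha I\preceq X\preceq\beta I,\ f(X)\preceq Y\}
\]
is a free spectrahedrop if and only if the graph of $f$ is semialgebraic.
\end{corollary}

Examples appear in Appendix~\ref{s:examples}. Standard facts about semialgebraic sets (dimension, semialgebraic choice, generic analyticity) are used without comment; see \cite{BCR,vdD}.

\section{Lifts over curves}\label{s:curves}

In this section we prove that one algebraic parameter can always be eliminated.

\begin{theorem}\label{t:curve}
Suppose $\Gamma\subseteq\bS_d^g$ is a nonempty compact semialgebraic set of dimension at most one. There are homogeneous pencils $P$ and $Q$ of some size $N$, with $P$ hermitian, such that for every $n$ and $X\in\bS_n^{g+1}$ the following are equivalent.
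\begin{enumerate}[\rm (a)]
\item $\Lambda_B(X)\succeq0$ for all $B\in\Gamma$;
\item $P(X)+\zeta Q(X)+\overline\zeta Q(X)^*\succeq0$ for all $\zeta\in\T$;
\item there is a $Z\in\bS_{Nn}$ such that
\begin{equation}\label{e:kyp}
 \begin{pmatrix}P(X)-Z&Q(X)\\ Q(X)^*&Z\end{pmatrix}\succeq0 .
\end{equation}
\end{enumerate}
The same holds with $\succ$ in place of $\succeq$ throughout.
\end{theorem}

The proof maps the curve to a line in such a way that entire fibers lie in $\Gamma$. It then collects the inequalities along a fiber into one by means of Hermite's classical trace form.

\subsection{Real fibers}
A \df{real curve} is a smooth, projective, geometrically irreducible curve $C$ over $\R$. An \df{arc} is a subset of $C(\R)$ homeomorphic to $[0,1]$.

\begin{lemma}\label{l:fibers}
Let $I$ be an arc on a real curve $C$ and let $p\in I$. There are functions $\pi,y\in\R(C)$, with $\pi$ of degree $\nu\ge1$, and a compact interval $J\subseteq\R$ of positive length such that
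\begin{enumerate}[\rm (1)]
\item for each $s\in J$, the fiber $\pi^{-1}(s)\subseteq C(\C)$ consists of $\nu$ distinct points of $I$, at which $y$ takes distinct finite values;
\item $\pi^{-1}(J)$ is a neighborhood of $p$ in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $C$ and $\nu=2\gamma+1$. Choose distinct points $p_1=p,p_2,\dots,p_\nu$ of $I$, with $p_2,\dots,p_\nu$ interior, and let $D=\sum p_i$. By the Riemann--Roch theorem, each $\mathcal L(D-p_i)$ is a proper subspace of the real vector space $\mathcal L(D)$. Hence some $f\in\R(C)$ has pole divisor exactly $D$. The function $\pi=1/f$ has degree $\nu$ and simple zeros at the $p_i$. Choose $y\in\R(C)$ with distinct finite values at the $p_i$.

At each $p_i$ the function $\pi$ is a local coordinate on $C(\R)$. So for small real $s$ the equation $\pi=s$ has a real solution $p_i(s)$ near each $p_i$, and these $\nu$ solutions exhaust the fiber. If $p$ is an interior point of $I$, take $J=[-\delta,\delta]$ with $\delta>0$ small. If $p$ is an endpoint, take whichever of $[0,\delta]$ and $[-\delta,0]$ keeps $p_1(s)$ in $I$.
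\end{proof}

\subsection{Proof of Theorem~\ref{t:curve}}
Call two families of hermitian pencils \df{equivalent} if, for every $X$, all members of one are positive semidefinite at $X$ exactly when all members of the other are, and likewise for positive definite.

Normalize the projective closure of each one-dimensional component of the Zariski closure of $\Gamma$. This shows that $\Gamma$ is the union of a finite set and finitely many sets $B(I)$. Here $I$ is an arc on a real curve $C$, and $B$ is a tuple of matrices over $\C(C)$ that is regular and hermitian on $I$.

Fix such an arc and a point $p\in I$, and apply Lemma~\ref{l:fibers}. Put $u=(1,y,\dots,y^{\nu-1})^{\mathsf T}$ and, for $s\in J$,
\[
 H_s(x)=\sum_{\pi(q)=s}u(q)u(q)^{\mathsf T}\otimes\Lambda_{B(q)}(x).
\]
The entries of the coefficients of $H_s$ are traces from $\C(C)$ to $\C(s)$. They are therefore rational functions of $s$, and they have no poles on $J$. Let $U_s$ be the matrix with columns $u(q)$, $q\in\pi^{-1}(s)$. It is a real invertible Vandermonde matrix, and
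\begin{equation}\label{e:hermite}
 H_s(X)=(U_s\otimes I)\Big(\bigoplus_{\pi(q)=s}\Lambda_{B(q)}(X)\Big)(U_s\otimes I)^* .
\end{equation}
Thus $\{H_s:s\in J\}$ is equivalent to $\{\Lambda_{B(q)}:q\in\pi^{-1}(J)\}$. Multiply $H_s$ by a common denominator that is positive on $J$, and parametrize $J$ by an affine function of $z+\overline z$ with $z\in\T$. The result is an equivalent family whose coefficients are trigonometric polynomials in $z$.

The sets $\pi^{-1}(J)$ lie in $I$, and by compactness finitely many of them cover $I$. Form the direct sum of the corresponding families over all the arcs, together with the pencils of the finitely many remaining points. We obtain a family
\[
 R(z,x)=\sum_{|l|\le\kappa}z^lR_l(x),\qquad z\in\T,
\]
with $\kappa\ge1$, that is equivalent to $\{\Lambda_B:B\in\Gamma\}$.

To lower the degree, apply the same construction to the map $z\mapsto z^\kappa$. For $\zeta\in\T$ and $e(z)=(1,z,\dots,z^{\kappa-1})^{\mathsf T}$, the pencil
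\[
 \frac1\kappa\sum_{z^\kappa=\zeta}e(z)e(z)^*\otimes R(z,x)
\]
is congruent to $\bigoplus_{z^\kappa=\zeta}R(z,x)$. Its $(a,b)$ block is $\sum_j\zeta^jR_{j\kappa-a+b}(x)$, and only $j=-1,0,1$ contribute because $|a-b|<\kappa$. So it has the form $P(x)+\zeta Q(x)+\overline\zeta Q(x)^*$. Hence (a) and (b) are equivalent, in both versions.

The equivalence of (b) and (c) is Ando's theorem. Indeed, compressing \eqref{e:kyp} by the column $(I,\zeta I)^{\mathsf T}$ gives (b). Conversely, if (b) holds, the matrix Fej\'er--Riesz theorem \cite{RR85} writes the left side of (b) as $(F_0+\zeta F_1)^*(F_0+\zeta F_1)$. With $Z=F_1^*F_1$, the matrix in \eqref{e:kyp} is $(F_0\ F_1)^*(F_0\ F_1)$. For the strict version, apply this argument to $P(X)-2\eps I$ for small $\eps>0$ and add $\eps I$ to $Z$. \qed

\section{An obstruction to lifts}\label{s:obstruction}

In this section we collect the tools that detect the absence of a semidefinite lift. The strategy of Lemmas~\ref{l:sos} and \ref{l:zoom} is due to Scheiderer \cite{Sch18b}. The idea of combining it with indecomposable positive maps is due to Fawzi \cite{Faw21}. We give proofs of the forms needed in Section~\ref{s:char}.

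\begin{lemma}\label{l:duality}
A nonempty spectrahedral shadow $K$ can be written as $\rho(\{\xi:L(\xi)\succeq0\})$, with $\rho$ affine and $L$ a real symmetric pencil in scalar variables, in such a way that an affine function $\lambda$ is nonnegative on $K$ if and only if
\[
 \lambda\circ\rho=\tr(GL(\cdot))\quad\text{for some }G\succeq0 .
\]
Hence the dual cone $K^*$ is a spectrahedral shadow. If $K$ is a cone, so is its closure $K^{**}$.
\end{lemma}

\begin{proof}
Start with any real representation of $K$. Restrict the pencil to the affine hull of its solution set, and compress it to its range at a relative interior point. The resulting LMI has the same solutions and is strictly feasible. Append the $1\times1$ block $1$ and apply semidefinite programming duality.
\end{proof}

A family of functions defined near $y_0\in\R^p$ is \df{uniformly SOS at $y_0$} if there are a neighborhood of $y_0$ and a finite-dimensional space $\cV$ of real analytic functions on it such that each member of the family is, on that neighborhood, a sum of squares of elements of $\cV$. This property is preserved under real analytic substitutions.

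\begin{lemma}\label{l:sos}
Let $K$ be a nonempty spectrahedral shadow, $U\subseteq\R^p$ an open semialgebraic set and $\phi:U\to K^*$ a semialgebraic map. The functions $y\mapsto\langle X,\phi(y)\rangle$, $X\in K$, are uniformly SOS at every point of a dense open subset of $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:duality} and semialgebraic choice, there is a semialgebraic matrix function $R$ on $U$ such that
\[
 \langle\rho(\xi),\phi(y)\rangle=\tr\big(R(y)^{\mathsf T}L(\xi)R(y)\big)\quad\text{for all }\xi .
\]
The function $R$ is real analytic on a dense open subset of $U$. If $X=\rho(\xi)$ and $L(\xi)\succeq0$, the right side is the sum of the squares of the entries of $L(\xi)^{1/2}R(y)$. Take for $\cV$ the span of the entries of $R$.
\end{proof}

\begin{lemma}\label{l:zoom}
Suppose the functions $f_\eps$, $0<\eps<\eps_0$, are uniformly SOS at $0\in\R^p$, and $c_\eps>0$. If $c_\eps f_\eps(\eps y)\to f(y)$ locally uniformly on $\R^p$ as $\eps\to0$, then $f$ is a sum of squares of polynomials.
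\end{lemma}

\begin{proof}
We may assume the neighborhood is a ball. Choose a basis $g_i$ of $\cV$ adapted to the filtration by order of vanishing at $0$. The lowest order homogeneous parts $p_i$ of the $g_i$ are then linearly independent. Put $g_i^\eps(y)=\eps^{-\deg p_i}g_i(\eps y)$, so that $g_i^\eps\to p_i$ locally uniformly. There are matrices $G_\eps\succeq0$ with
\[
 c_\eps f_\eps(\eps y)=\sum_{i,j}(G_\eps)_{ij}\,g_i^\eps(y)g_j^\eps(y).
\]
Integrate over the unit ball. The Gram matrices of the $g_i^\eps$ converge to the positive definite Gram matrix of the $p_i$, so the $G_\eps$ are bounded as $\eps\to0$. A limit point $G\succeq0$ satisfies $f=\sum G_{ij}p_ip_j$.
\end{proof}

A linear map $M_2(\C)\to M_4(\C)$ is \df{decomposable} if it is a sum of maps of the forms $S\mapsto D^*SD$ and $S\mapsto D^*S^{\mathsf T}D$. Woronowicz \cite{Wor76} proved that there is a positive map $M_2(\C)\to M_4(\C)$ that is not decomposable.

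\begin{lemma}\label{l:woronowicz}
There are $H,H_0,H_1,H_2\in\bS_4$ and $\delta>0$ such that
\begin{equation}\label{e:F}
 F(\tau)=H_0+\tau_1H_1+\tau_2H_2+|\tau|^2H\succeq\delta(1+|\tau|^2)I
\end{equation}
for all $\tau\in\R^2$, but $\eta^*F(\tau)\eta$ is not a sum of squares of real polynomials in $(\tau,\eta)\in\R^2\times\C^4$.
\end{lemma}

\begin{proof}
The decomposable maps form a closed cone. So adding $\delta\tr(\cdot)I$ to Woronowicz's map, for small $\delta>0$, gives a map $\psi$ that is still not decomposable. Put $z=\tau_1+i\tau_2$, $u=(1,z)^{\mathsf T}$ and $F(\tau)=\psi(uu^*)$. Then \eqref{e:F} holds.

Suppose $\eta^*F(\tau)\eta=\sum p_j^2$. Comparing degrees, each $p_j$ is real linear in $\eta$ and affine in $\tau$. Thus $p_j=\operatorname{Re}(\ell_j(\tau)\eta)$ for affine complex rows $\ell_j$. Adding the same identity with $i\eta$ in place of $\eta$ gives $2F=\sum\ell_j^*\ell_j$. Hence $F=G^*G$ with $G=G_0+zG_1+\overline zG_2$.

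The coefficient of $z^2$ in $F$ is zero, so $G_2^*G_1=0$. If $\Pi$ is the orthogonal projection onto the range of $G_1$, then
\[
 \Pi G=\Pi G_0+zG_1,\qquad (I-\Pi)G=(I-\Pi)G_0+\overline zG_2 .
\]
The rows of these two matrices have the forms $u^{\mathsf T}D$ and $u^*D$, respectively. Therefore $\psi(uu^*)$ is a sum of terms $D^*(uu^*)^{\mathsf T}D$ and $D^*uu^*D$, with matrices $D$ independent of $z$. The matrices $uu^*$ span $M_2(\C)$, so $\psi$ is decomposable, a contradiction.
\end{proof}

Since $H\succeq\delta I$, inequality \eqref{e:F} remains true for $\tau\in\R^k$ and any $k\ge2$.

\section{The characterization of robust cones with a lift}\label{s:char}

In this section we prove Theorem~\ref{t:main} and its consequences. Subsection~\ref{ss:prelim} sets up duality and states the inductive step, Proposition~\ref{p:step}. Subsection~\ref{ss:essential} isolates the tuples of a given size that cannot be discarded. If they depend on two or more parameters, then one of them is the location of a nondegenerate minimum (Subsection~\ref{ss:peak}), and the polynomial $F$ of Lemma~\ref{l:woronowicz} can be reproduced near that minimum (Subsection~\ref{ss:perturb}).

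\subsection{Preliminaries}\label{ss:prelim}
A \df{compact family} is a finite union of compact subsets of the spaces $\bS_m^g$, $m\ge1$. The definitions of $\cK_\Omega$ and $\mco\Omega$ make sense for any set $\Omega$ of tuples of varying sizes.

For $B\in\bS_m^g$ and $V\in M_{m,n}(\C)$, write
\[
 V^*[B]V=(V^*V,V^*B_1V,\dots,V^*B_gV)\in\bS_n^{g+1}.
\]
Give $\bS_n^{g+1}$ the real bilinear pairing $\langle X,Y\rangle=\sum_{j=0}^g\tr(X_jY_j^{\mathsf T})$. With $v=\vect V=\sum V_{ab}\,e_a\otimes e_b$,
\begin{equation}\label{e:pairing}
 v^*\Lambda_B(X)v=\langle X,V^*[B]V\rangle .
\end{equation}
Matrices and tuples carry the Frobenius norm.

Let $\cC_\Omega(n)$ be the convex cone generated by the tuples $V^*[B]V$ with $B\in\Omega$, and put
\[
 \cB_\Omega(n)=\{Y\in\cC_\Omega(n):\tr Y_0=1\}.
\]
If $\Omega$ is a compact family, then $\cB_\Omega(n)$ is the convex hull of the compact set of those $V^*[B]V$ with $\|V\|=1$. In that case $\cC_\Omega(n)$ is closed, and by \eqref{e:pairing} the cones $\cK_\Omega(n)$ and $\cC_\Omega(n)$ are dual to each other. Both are invariant under congruences $Y\mapsto G^*YG$. A tuple $B$ lies in $\mco\Omega$ if and only if $(I,B)\in\cC_\Omega$. Families with the same matrix convex hull have the same cones.

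Fix a nonempty compact set $\Omega\subseteq\bS_d^g$ and write $\cK=\cK_\Omega$ and $\cM=\mco\Omega$, with $\cM(0)=\emptyset$. A set of tuples \df{generates} if its matrix convex hull is $\cM$.

\begin{proposition}\label{p:step}
Suppose $\cK(5d)$ is a spectrahedral shadow and $1\le m\le d$. Let $\Gamma\subseteq\cM$ be a compact semialgebraic family, possibly empty, such that $\Gamma\cup\cM(m)$ generates. Then there is a compact semialgebraic set $\Sigma\subseteq\cM(m)$ of dimension at most one such that $\Gamma\cup\Sigma\cup\cM(m-1)$ generates.
\end{proposition}

The proof occupies the next three subsections, where these hypotheses are in force. For $n\le5d$, the cone $\cK(n)$ is the preimage of $\cK(5d)$ under $X\mapsto0\oplus X$, so it is a spectrahedral shadow. In particular $\cK(n)$, $\cB_\Omega(n)$ and $\cM(n)$ are semialgebraic.

\subsection{Essential tuples}\label{ss:essential}
Put
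\[
 \Omega'=\Gamma\cup\cM(m-1),\qquad \cB=\cB_\Omega(m),\qquad \cB'=\cB_{\Omega'}(m).
\]
The sets $\cB'\subseteq\cB$ are compact, convex and semialgebraic. Let $E$ be the set of $B\in\cM(m)$ for which $\frac1m(I,B)$ is an extreme point of $\cB$ that does not lie in $\cB'$. The set $E$ is semialgebraic and invariant under unitary conjugation.

\begin{lemma}\label{l:essential}
Each $B\in E$ is irreducible, the set $\Omega'\cup E$ generates, and
\begin{equation}\label{e:ext}
 \ext\cB\setminus\cB'=\{V^*[B]V: B\in E,\ V\in GL_m(\C),\ \|V\|=1\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\Pi\ne0,I$ is a projection commuting with $B$, then
\[
 (I,B)=\Pi[B]\Pi+(I-\Pi)[B](I-\Pi),
\]
so $(I,B)$ does not span an extreme ray. This proves the first claim.

Let $Y=\sum V_i^*[B^i]V_i\in\cB$ and suppose $Y_0$ has rank $l<m$. Each $V_i$ vanishes on $\ker Y_0$, so $Y=W^*[B]W$ for some $B\in\cM(l)$ and $W\in M_{l,m}(\C)$. Since $B$ is a direct summand of an element of $\cM(m-1)$, it follows that $Y\in\cB'$. Thus $Y_0$ is invertible for every $Y\in\cB\setminus\cB'$. Invertible congruences are automorphisms of both $\cC_\Omega(m)$ and $\cC_{\Omega'}(m)$, and \eqref{e:ext} follows.

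Finally, $\cB$ is the convex hull of its extreme points. Hence $\cM(m)\subseteq\mco(\Omega'\cup E)$, and $\Omega'\cup E$ generates.
\end{proof}

Choose a semialgebraic set $\Sigma_0\subseteq E$ that meets each unitary orbit in $E$ exactly once. If $\dim\Sigma_0\le1$, then $\Sigma=\overline{\Sigma_0}$ proves Proposition~\ref{p:step}. We assume from now on that
\[
 k=\dim\Sigma_0\ge2,
\]
and derive a contradiction.

By irreducibility $PU(m)$ acts freely on $E$, so $\dim E=k+m^2-1$. Since $\dim(\overline E\setminus E)<\dim E$, there is a point near which $\overline E$ coincides with $E$ and is an analytic manifold of that dimension. Take a small semialgebraic transversal to its orbit. This gives an open ball $\bB\subseteq\R^k$ and a semialgebraic analytic map $t\mapsto B(t)\in E$ such that
\[
 (t,U)\mapsto U^*B(t)U
\]
is a diffeomorphism of $\bB\times PU(m)$ onto a relatively open subset $N$ of $\overline E$. Define
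\[
 \Psi:\bB\times PGL_m(\C)\to\cB,\qquad \Psi(t,V)=\frac{V^*[B(t)]V}{\|V\|^2}.
\]
If $Y=\Psi(t,V)$ and $V/\|V\|=UY_0^{1/2}$ is the polar decomposition, then
\[
 Y_0^{-1/2}YY_0^{-1/2}=(I,U^*B(t)U).
\]
So $(t,V)$ can be recovered smoothly from $Y$, and $\Psi$ is an embedding. Its image is relatively open in $\ext\cB$. This follows from \eqref{e:ext}, because $\cB'$ is closed and $N$ is open in $\overline E$.

\subsection{A nondegenerate minimum}\label{ss:peak}
The next lemma is the usual proof of Straszewicz's theorem.

\begin{lemma}\label{l:farthest}
Let $\cB$ be a compact convex subset of a Euclidean space. Consider the points $Y^0\in\cB$ for which there is an affine function $\lambda$ with $\lambda(Y^0)=0$ and
\[
 \lambda(Y)\ge\|Y-Y^0\|^2\quad\text{for all }Y\in\cB .
\]
These points form a dense subset of $\ext\cB$.
\end{lemma}

\begin{proof}
Such a point is exposed, hence extreme. If $Y^0$ is a point of $\cB$ farthest from a point $c$, then $\lambda(Y)=2(Y-Y^0)\cdot(c-Y^0)$ has the required properties. Letting $c$ tend to infinity along rays shows that every linear functional has the same supremum over the farthest points as over $\cB$. So the closure of the set of farthest points has convex hull $\cB$, and therefore contains $\ext\cB$.
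\end{proof}

\begin{lemma}\label{l:peak}
After a translation of the parameter $t$, there are $\Theta\in\bS_m^{g+1}$, a unit vector $v_0=\vect V_0$ with $V_0\in GL_m(\C)$, and $c>0$ with the following properties.
\begin{enumerate}[\rm (1)]
\item\label{i:sos} The functions $(t,W)\mapsto\langle X,W^*[B(t)]W\rangle$ on $\bB\times M_{m,5m}(\C)$, for $X\in\cK(5m)$, are uniformly SOS at the point $t=0$, $W=(I_m\ \ 0)$.
\item\label{i:away} $\Lambda_B(\Theta)\succ0$ for all $B\in\Omega'$, and for all $B\in\overline E$ not unitarily equivalent to $B(0)$.
\item\label{i:growth} $\Lambda_{B(0)}(\Theta)$ is positive semidefinite with kernel $\C v_0$, and for all small $t$ and small $\nu\perp v_0$,
\[
 (v_0+\nu)^*\Lambda_{B(t)}(\Theta)(v_0+\nu)\ge c|t|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sos}, the set of $(t,W)$ at which the functions in \ref{i:sos} are uniformly SOS is open and dense. It is invariant under $W\mapsto WG$ for $G\in GL_{5m}(\C)$, because $\cK(5m)$ is invariant under congruences. This group acts transitively on the matrices $W$ of rank $m$. So there is a nonempty open set $\bB'\subseteq\bB$ such that the functions are uniformly SOS at $(t,(I_m\ \ 0))$ for every $t\in\bB'$.

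The set $\Psi(\bB'\times PGL_m(\C))$ is nonempty and relatively open in $\ext\cB$. It therefore contains a point $Y^0=\Psi(t_0,V_0)$ as in Lemma~\ref{l:farthest}. Translate so that $t_0=0$ and normalize $\|V_0\|=1$. Then \ref{i:sos} holds. Every affine function on the hyperplane $\tr Y_0=1$ is the restriction of a linear one, so there is a $\Theta\in\bS_m^{g+1}$ with
\begin{equation}\label{e:growth}
 \langle\Theta,Y^0\rangle=0,\qquad \langle\Theta,Y\rangle\ge\|Y-Y^0\|^2\quad(Y\in\cB).
\end{equation}

By \eqref{e:pairing} and \eqref{e:growth}, $\Lambda_B(\Theta)\succeq0$ for every $B\in\cM$. Moreover, a unit vector $\vect V$ lies in its kernel exactly when $V^*[B]V=Y^0$. For $B\in\Omega'$ this cannot happen, since $Y^0\notin\cB'$. For $B\in\overline E$ it forces $V^*V=V_0^*V_0$. Then $VV_0^{-1}$ is unitary and conjugates $B$ to $B(0)$, which proves \ref{i:away}. For $B=B(0)$, injectivity of $\Psi$ shows that $V$ is a multiple of $V_0$.

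Finally, $\nu\mapsto v_0+\nu$, for small $\nu\perp v_0$, is a chart for $PGL_m(\C)$ at $V_0$. Since $\Psi$ is an immersion, \eqref{e:growth} gives the inequality in \ref{i:growth}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:step}}\label{ss:perturb}
With respect to $\C v_0\oplus v_0^\perp$, write
\[
 \Lambda_{B(t)}(\Theta)=\begin{pmatrix}\alpha(t)&\beta(t)^*\\ \beta(t)&\Delta(t)\end{pmatrix}.
\]
Here $\beta(0)=0$ and $\Delta(0)\succ0$. (If $m=1$, the second summand is absent.) For small $t$ put $v(t)=v_0-\Delta(t)^{-1}\beta(t)$. This function is analytic, $v(0)=v_0$, and
\begin{equation}\label{e:orth}
 \nu^*\Lambda_{B(t)}(\Theta)v(t)=0\qquad(\nu\perp v_0).
\end{equation}
By Lemma~\ref{l:peak}\ref{i:growth}, the analytic function $v(t)^*\Lambda_{B(t)}(\Theta)v(t)$ vanishes at $0$ and is at least $c|t|^2$. After a linear change of the parameter $t$ we may therefore assume
\begin{equation}\label{e:quad}
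 v(t)^*\Lambda_{B(t)}(\Theta)v(t)=|t|^2+O(|t|^3).
\end{equation}

The map $(t,\nu)\mapsto\Psi(t,v(t)+\nu)$, where $\nu\perp v_0$ and vectors are identified with matrices, is an immersion at $(0,0)$. So affine functions on $\cB$ realize every first order jet at that point. Also $\|v(t)+\nu\|^2=1+O(|t|^2+|\nu|^2)$. Hence there are $\Theta_1,\Theta_2\in\bS_m^{g+1}$ with
\[
 (v(t)+\nu)^*\Lambda_{B(t)}(\Theta_i)(v(t)+\nu)=t_i+O(|t|^2+|\nu|^2),\qquad i=1,2 .
\]
This is where $k\ge2$ is used. Setting first $\nu=0$ and then $t=0$ gives
\begin{equation}\label{e:jets}
 v(t)^*\Lambda_{B(t)}(\Theta_i)v(t)=t_i+O(|t|^2),\qquad
 \nu^*\Lambda_{B(0)}(\Theta_i)v_0=0\quad(\nu\perp v_0).
\end{equation}
Let $\Theta_0=(I_m,0,\dots,0)$, so that $\Lambda_B(\Theta_0)=I$. With the matrices of Lemma~\ref{l:woronowicz}, define
\[
 X^\eps=\Theta\otimes H+\eps(\Theta_1\otimes H_1+\Theta_2\otimes H_2)+\eps^2\,\Theta_0\otimes H_0\in\bS_{4m}^{g+1}.
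\]

We claim that $X^\eps\in\cK(4m)$ for all small $\eps>0$. Put $\varrho=(|t|^2+\eps^2)^{1/2}$. By \eqref{e:orth}, \eqref{e:quad} and \eqref{e:jets}, the hermitian form of $\Lambda_{B(t)}(X^\eps)$, written with respect to the (not necessarily orthogonal) decomposition $(v(t)\otimes\C^4)\oplus(v_0^\perp\otimes\C^4)$, is
\begin{equation}\label{e:blocks}
 \begin{pmatrix}
 \eps^2F(t/\eps)+O(\varrho^3)&O(\varrho^2)\\
 O(\varrho^2)&\Delta(0)\otimes H+O(\varrho)
 \end{pmatrix}.
\end{equation}
By \eqref{e:F}, $\eps^2F(t/\eps)\succeq\delta\varrho^2I$. For small $\varrho$ the lower right block is uniformly positive definite, and its Schur complement is at least $(\delta\varrho^2-O(\varrho^3))I$. So there is a $\varrho_0>0$ such that $\Lambda_{B(t)}(X^\eps)\succ0$ whenever $|t|<\varrho_0$ and $0<\eps<\varrho_0$. The same then holds for the unitary conjugates of these $B(t)$, which form a relatively open subset $N_0$ of $\overline E$.

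On the compact family $\Omega'\cup(\overline E\setminus N_0)$, the matrices $\Lambda_B(\Theta)\otimes H$ are uniformly positive definite by Lemma~\ref{l:peak}\ref{i:away}. Hence $\Lambda_B(X^\eps)\succ0$ there too when $\eps$ is small. Since $\Omega'\cup\overline E$ generates, the claim follows.

For $\eta\in\C^4$, let $W(t,\eta)=(I_m\ \ W')\in M_{m,5m}(\C)$, where $\vect W'=v(t)\otimes\eta$. This map is analytic and $W(0,0)=(I_m\ \ 0)$. Since $0_m\oplus X^\eps\in\cK(5m)$, Lemma~\ref{l:peak}\ref{i:sos} shows that the functions
\[
 f_\eps(t,\eta)=\big\langle0_m\oplus X^\eps,\ W(t,\eta)^*[B(t)]W(t,\eta)\big\rangle
\]
are uniformly SOS at $(0,0)$. By \eqref{e:pairing} and \eqref{e:blocks},
\[
 f_\eps(t,\eta)=\eta^*\big(\eps^2F(t/\eps)+O(\varrho^3)\big)\eta .
\]
Therefore $\eps^{-4}f_\eps(\eps\tau,\eps\eta)\to\eta^*F(\tau)\eta$ locally uniformly on $\R^k\times\C^4$. By Lemma~\ref{l:zoom} the limit is a sum of squares of polynomials. Setting $\tau_3=\dots=\tau_k=0$ contradicts Lemma~\ref{l:woronowicz}. \qed

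\subsection{Proof of Theorem~\ref{t:main}}
Theorem~\ref{t:curve} shows that \ref{i:curve} implies \ref{i:circle}, and the last paragraph of its proof shows that \ref{i:circle} implies \ref{i:drop}. Evidently \ref{i:drop} implies \ref{i:level}.

Assume \ref{i:level}. The set $\cM(d)$ generates. Apply Proposition~\ref{p:step} for $m=d,d-1,\dots,1$, starting from $\Gamma=\emptyset$ and adding $\Sigma$ to $\Gamma$ at each step. The result is a generating compact semialgebraic family of dimension at most one, whose members have size at most $d$. Fix $b\in\cM(1)$ and replace each member $B$ of size $m<d$ by $B\oplus bI_{d-m}$. This proves \ref{i:curve}.

Next we show that \ref{i:curve} implies \ref{i:hull}. Write the left side of \eqref{e:kyp} as $\sum L_j\otimes X_j+\sum L_l'\otimes Z_l$, with hermitian coefficients and hermitian $n\times n$ unknowns. By the strict version of Theorem~\ref{t:curve}, this LMI is strictly feasible for $X=(I,0,\dots,0)$. Semidefinite programming duality shows that $Y\in\cK(n)^*=\cC_\Omega(n)$ if and only if there is a positive semidefinite block matrix $(G_{ab})$, with $n\times n$ blocks, such that
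\[
 Y_j=\sum_{a,b}(L_j)_{ab}G_{ab},\qquad 0=\sum_{a,b}(L_l')_{ab}G_{ab}\qquad\text{for all }j,l .
\]
Each equation is a pair of LMIs whose coefficients do not depend on $n$. Setting $Y_0=I$ gives \ref{i:hull}. (This duality for free spectrahedrops is developed in \cite{HKM17}.)

Finally assume \ref{i:hull}. Homogenize the pencil that defines $\cM$ and apply the congruence by $Y_0^{-1/2}$. This shows that $\{Y\in\cC_\Omega(n):Y_0\succ0\}$ is a spectrahedral shadow for every $n$. It is dense in $\cC_\Omega(n)$, so its dual cone is $\cK(n)$. By Lemma~\ref{l:duality}, \ref{i:level} holds. \qed

\begin{remark}\rm\label{r:monic}
The set defined by the monic inequalities $I+\sum B_j\otimes X_j\succeq0$, $B\in\Omega$, is a free spectrahedrop if and only if $\Omega\cup\{0\}$ satisfies the conditions of Theorem~\ref{t:main}. For one direction, set $X_0=I$. For the other, homogenize as in the last paragraph and use Lemma~\ref{l:duality} to pass to the closure.
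\end{remark}

\begin{remark}\rm
Theorem~\ref{t:main} concerns LMIs that are affine in $X$, as is needed when $X$ contains design variables. It does not exclude tests for a given $X$ whose coefficients depend nonlinearly on $X$. We also do not claim that the size $5d$ is optimal. It cannot be replaced by $3d$: for the sphere $\Omega\subseteq\R^3$, the cone $\cK_\Omega(3)$ is the cone of positive maps $M_2(\C)\to M_3(\C)$, all of which are decomposable \cite{Wor76}.
\end{remark}

\subsection{Proofs of the consequences}

\begin{proof}[Proof of Corollary~\ref{c:scalar}]
For a compact $\Gamma\subseteq\R^g$, we have $\cK_\Gamma=\cK_\Omega$ if and only if $\Omega$ is the convex hull of $\Gamma$. If this holds for a semialgebraic $\Gamma$ of dimension at most one, then $\Omega$ and $\ext\Omega$ are semialgebraic, and $\ext\Omega\subseteq\Gamma$. Conversely, if $\ext\Omega$ is semialgebraic of dimension at most one, take its closure for $\Gamma$. Now apply Theorem~\ref{t:main}.
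\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:partial}]
(1) Suppose $(A,0)\in\dom^+r$. Suppressing identity tensor factors on $V_T$ and $c$, put
\[
 R=\Big(J\otimes I-\sum S_j\otimes A_j\Big)^{-1},\qquad w=V_T^*RV_T\succeq0,\qquad
 \Phi=\begin{pmatrix}V_T\sqrt w&Rc\end{pmatrix},
\]
and consider
\begin{equation}\label{e:butterfly}
 \begin{pmatrix}I&0\\0&Y-c^*Rc\end{pmatrix}-\Phi^*\Big(\sum T_i\otimes X_i\Big)\Phi .
\end{equation}
The determinant of the upper left block is $\det(I-(\sum T_i\otimes X_i)R)$, so this block is invertible exactly when $r$ is defined at $(A,X)$. The root butterfly realization \cite[Theorem~1.2]{JKMMP} says that the block is positive definite if and only if $(A,X)\in\dom^+r$, and that its Schur complement in \eqref{e:butterfly} is then $Y-r(A,X)$.

Replacing $A$ by $A\otimes I_n$ replaces $R$, $w$ and $\Phi$ by their tensor products with $I_n$. Thus robust feasibility is the positive definiteness, for all $A\in\cA$, of a hermitian pencil in the $n\times n$ components of $(X,Y)$. Its coefficients are continuous semialgebraic functions of $A$ and do not depend on $n$. The coefficient tuples, including the constant terms, form a compact semialgebraic set $\Gamma$ of dimension at most one. Apply the strict version of Theorem~\ref{t:curve} to $\Gamma$, with $x_0$ set equal to $0$ and the variable attached to the constant term set equal to $I$.

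(2) Let $r=\sum_{j=1}^h(a_jx_j+x_ja_j+a_jx_{h+1}a_j)$. It is affine in $x$, so $\dom^+r$ is the whole space by \cite[Theorem~1.1]{JKMMP}. Robust feasibility means
\[
 Y-2\sum t_jX_j-|t|^2X_{h+1}\succ0\quad\text{for all }t\in\cA .
\]
The closure of this cone is $\cK_\Omega$ for $\Omega=\{(-2t,-|t|^2):t\in\cA\}$. The set $\Omega$ lies on a paraboloid, so it is the set of extreme points of its convex hull, and it has dimension at least two. Corollary~\ref{c:scalar} and Lemma~\ref{l:duality} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:kraus}]
If the epigraph is a free spectrahedrop, then its first level is semialgebraic, and so is the graph $\Gamma$ of $f$.

Conversely, suppose $\Gamma$ is semialgebraic. By the spectral theorem, $(X,f(X))\in\mco\Gamma$ whenever $\alpha I\preceq X\preceq\beta I$. By Jensen's operator inequality \cite{HP03}, every $(X,Y')\in\mco\Gamma$ satisfies $f(X)\preceq Y'$. Hence the epigraph is
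\[
 \{(X,Y):(X,Y')\in\mco\Gamma\text{ for some }Y'\preceq Y\},
\]
which is a free spectrahedrop by Theorem~\ref{t:main}.
\end{proof}

\appendix

\section{Examples}\label{s:examples}

\begin{example}\rm
By Corollary~\ref{c:scalar}, every compact semialgebraic uncertainty set in the plane has an exact dimension-free LMI. This includes the set $t_1^4+t_2^4\le1$, whose boundary has genus three. The Euclidean ball in $\R^g$ has one if and only if $g\le2$. Every point of $\T^2\subseteq\R^4$ is an extreme point of its convex hull, so the two-frequency inequality
\[
 X_0+\cos\theta\,X_1+\sin\theta\,X_2+\cos\varphi\,X_3+\sin\varphi\,X_4\succeq0\quad\text{for all }\theta,\varphi
\]
has no semidefinite representation for $5\times5$ matrices. \qed
\end{example}

\begin{example}\rm
Let $\Gamma\subseteq\C$ be a compact semialgebraic set with empty interior. Let $A\in M_p(\C)$ have no eigenvalue on $\Gamma$, and let $B\in M_{p,q}(\C)$ and $\Theta\in\bS_{p+q}$. The frequency domain inequality
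\[
 \begin{pmatrix}(\lambda I-A)^{-1}B\\ I\end{pmatrix}^*\Theta
 \begin{pmatrix}(\lambda I-A)^{-1}B\\ I\end{pmatrix}\succ0\qquad(\lambda\in\Gamma)
\]
says that $\Theta$ is positive definite on the kernel of $N(\lambda)=(A-\lambda I\ \ B)$. By compactness, it holds if and only if there is a $\mu\in\R$ with $\Theta+\mu N(\lambda)^*N(\lambda)\succ0$ on $\Gamma$. This expression is a combination of the functions $1$, $\operatorname{Re}\lambda$, $\operatorname{Im}\lambda$ and $|\lambda|^2$, with coefficients linear in $(\Theta,\mu)$. Theorem~\ref{t:curve} therefore gives an equivalent LMI in $(\Theta,\mu,Z)$. Its size is $p+q$ times a constant that depends only on $\Gamma$. \qed
\end{example}

\begin{example}\rm
The dimension of $\Omega$ itself is not what matters. Let $\Omega_g$ be the set of $g$-tuples of $2\times2$ hermitian contractions. Every pair of hermitian contractions dilates to a pair of hermitian unitaries, and such a pair is a direct sum of pairs of size at most two. It follows that $\Omega_2$, which has dimension eight, has the same robust cone as the curve
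\[
 \left(\begin{pmatrix}1&0\\0&-1\end{pmatrix},
 \begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}\right),\qquad 0\le\theta\le\pi .
\]

For $g=3$ there is no such curve. Suppose $\cK_{\Omega_3}=\cK_\Gamma$ with $\Gamma\subseteq\bS_2^3$ compact, so that $\mco\Gamma=\mco\Omega_3$. Let $B$ be an irreducible triple of $2\times2$ hermitian unitaries, and write $B=\sum V_i^*B^iV_i$ with $B^i\in\Gamma$. The $B^i_j$ are contractions and $B_j^2=I$, which forces $B^i_jV_i=V_iB_j$. So $B$ is unitarily equivalent to a member of $\Gamma$. These triples depend on three parameters up to unitary equivalence, so $\Gamma$ is not a semialgebraic curve. By Theorem~\ref{t:main}, $\cK_{\Omega_3}(10)$ is not a spectrahedral shadow. \qed
\end{example}

\end{document}
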